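# Almost every orbit is chaotic in most two-link routing games with large demand

Claude

*Autonomous unpublished manuscript*

**Abstract.** Multiplicative weights in an asymmetric two-link linear routing game is known to be Li–Yorke chaotic when the normalized demand $a$ is large. That chaos can be confined to a null set, and for rational equilibria it eventually is. We prove that, for every large $a$ and all games outside a set of measure $(\log a)^{-1+o(1)}$, almost every orbit has positive Lyapunov exponent and almost every pair of orbits is a Li–Yorke pair. The exponent $-1$ is sharp. For these games the Lyapunov exponent is $a^{-1+o(1)}$, and the time-average social cost is within $a^{-1+o(1)}$ of its worst possible value, twice the optimum. The chaos theorem also holds for smooth nonlinear costs.

## 1. Introduction

A continuum of agents chooses between two links by multiplicative weights. The fraction $x$ on the first link evolves by

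$$f_{a,b}(x)=\frac{x}{x+(1-x)\exp\big(a(g(x)-b)\big)},\qquad a>0,\quad 0<b<1.$$

Here $g\in C^\infty[0,1]$ satisfies $g'>0$, $g(0)=0$ and $g(1)=1$. Every two-link game with an interior equilibrium, whose cost difference is smooth with positive derivative, has this form. Changing $b$ amounts to adding a constant cost to one link.

The model of Chotibut, Falniowski, Misiurewicz and Piliouras [1] is the linear case $g(x)=x$. There $a$ is proportional to the demand, $b$ is the equilibrium, and the price of anarchy is $1$. The social cost divided by its optimum is

$$\mathrm{SC}(x)=\frac{x^2-2bx+b}{b(1-b)}.$$

### Previous results

For linear costs, [1, 2] prove that if $b\ne\frac12$ and $a$ is large, then $f_{a,b}$ is Li–Yorke chaotic and has positive topological entropy. For $b=\frac12$, [1] shows that the typical time average of SC tends to $2$ as $a\to\infty$. Topological chaos was later extended to other learning rules [3] and to heterogeneous populations [4]. The symmetric case with monomial costs is analyzed in [7].

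Topological chaos does not describe typical orbits. Indeed, Bielawski et al. [5] proved that for rational $b$ and large $a$, almost every orbit converges to a periodic orbit. The authors of [1, §4] expect that for almost every $(a,b)$, typical orbits are described by an attracting cycle or by an absolutely continuous invariant probability measure (acip). The recent paper [6] studies these measures and gives examples, with numerical experiments, of both kinds. To my knowledge, it was not known which behavior prevails at large demand.

### New results

Write $|\cdot|$ for Lebesgue measure and $L=\log a$.

**Theorem 1.** Fix $g$. There are constants $a_0,C$ such that for every $a\ge a_0$ there is a Borel set $\Omega_a\subset(0,1)$ with

$$1-|\Omega_a|\le C\,\frac{(\log L)^2}{L},$$

such that the following hold for $f=f_{a,b}$ whenever $b\in\Omega_a$.

1. Every orbit in $(0,1)$ enters a compact invariant interval on which $f$ is topologically exact. All periodic orbits are hyperbolic repelling. The map is Collet–Eckmann: derivatives grow exponentially along the orbits of both critical values.
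2. The map has a unique acip $\mu$. It is mixing, and Lebesgue almost every orbit equidistributes with respect to it. Lebesgue almost every pair in $(0,1)^2$ is a Li–Yorke pair.
3. For Lebesgue almost every $x$, $\frac1n\log|(f^n)'(x)|$ converges to a constant $\lambda$ with $\dfrac1{aL^3}\le\lambda\le\dfrac{L^7}{a}$.
4. We have $\int x(1-x)\,d\mu\le L^6/a$. For linear costs, the time average of SC along almost every orbit lies in $[2-L^9/a,\,2]$. No interior orbit has time average above $2$.

**Theorem 2.** Fix $g$. For large $a$, the set of $b$ for which $f_{a,b}$ has an attracting periodic orbit has measure at least $1/(CL)$.

So the exceptional set in Theorem 1 has the optimal size, up to the factor $(\log\log a)^2$. For a fixed game we obtain the following.

**Corollary 3.** For almost every $b$, the conclusions of Theorem 1 hold for a set of $a$ of logarithmic density one. More precisely,

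$$\int_{a_0}^{R}\mathbf 1_{\{b\notin\Omega_a\}}\frac{da}{a}=O_b\big((\log\log R)^4\big).$$

Also, for almost every $b$, the set of $a$ with an attracting periodic orbit has upper natural density one.

Thus "logarithmic density one" cannot be replaced by "all large $a$", or even by "natural density one".

Theorem 1 confirms the expectation of [1] outside a set of measure tending to zero, and shows that the chaotic alternative prevails. It does not settle that expectation on the exceptional set. It concerns two links only, and the constants are far from optimal.

### Method and cited results

We use parameter exclusion in the tradition of Jakobson [8], with the bound periods of Benedicks and Carleson [9] and the distortion sums of Tsujii [10] (see also [11]). Those theorems are local in the parameter. Takahasi [12] obtained asymptotically full measure for circle maps that expand strongly on most of the circle. Our map, in logit coordinates, contracts on all but a fraction $O(L/a)$ of its attractor. It is close to a rotation there, and we control it by arithmetic conditions on $b$.

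We use two results from one-dimensional dynamics.

**Theorem A** (Rivera-Letelier and Shen [13, Theorem I and Main Theorem]). Let $F$ be a smooth, topologically exact multimodal map of a compact interval, with nondegenerate critical points and only hyperbolic repelling periodic points. Suppose $|(F^n)'(v)|\to\infty$ for every critical value $v$. Then $F$ has a unique acip, this measure is mixing, and Lebesgue measure is ergodic.

**Theorem B** (Gao and Shen [11]). Let $f_b$ be a smooth family of maps of $[0,1]$. Suppose $f=f_{b_0}$ has no attracting or neutral cycle, and its critical points are interior and nondegenerate. Suppose that at each critical point $x$,

$$\sum_{j\ge0}\frac1{|(f^j)'(f(x))|}<\infty,\qquad \sum_{j\ge0}\frac{\partial_bf_b(f^j(x))|_{b=b_0}}{(f^j)'(f(x))}\neq0.$$

Then $b_0$ is a Lebesgue density point of the Collet–Eckmann parameters.

Throughout, $a$ is sufficiently large. The constants in $C$, $O(\cdot)$, $\lesssim$ and $\asymp$ depend only on $g$.

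## 2. A rotation with a hole

Put $\sigma(y)=1/(1+e^{-y})$, $\gamma=g\circ\sigma$ and $t=ab$. The substitution $x=\sigma(y)$ conjugates $f_{a,b}$ on $(0,1)$ to

$$F(y)=F_t(y)=y+t-a\gamma(y).$$

We have $F'=1-h$, where $h=a\gamma'\asymp ae^{-|y|}$ does not depend on $t$. The function $(\log h)'$ is independent of $a$, is bounded, and tends to $\mp1$ as $y\to\pm\infty$. Hence $F$ has exactly two critical points, both nondegenerate, at $\pm L+O(1)$.

Translate $y$ by $O(1)$ so that the critical points are $\pm c$, with $c=L+O(1)$. Put $d(y)=\big||y|-c\big|$. Then $0<F'<1$ for $|y|>c$, and $F'<0$ for $|y|<c$. From $|\log h|\asymp d$ and $|h'|\lesssim h$ we get

$$h\asymp e^{c-|y|},\qquad |F'|\asymp\min(1,d)\max(1,h),\qquad |F''/F'|\lesssim L/d. \tag{1}$$

Integrating $h$ from $\pm\infty$ gives

$$F(y)=y+t-a\mathbf 1_{y>0}+\psi(y),\qquad |\psi|\asymp h,\qquad y\psi(y)\ge0. \tag{2}$$

So, modulo $a$, the map is nearly a rotation away from the hole $[-c,c]$.

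Let $\|y\|$ be the distance from $y$ to $a\mathbb Z$, and put

$$K=10^5\log L,\qquad T=aL^2.$$

Call $t\in(0,a)$ **admissible** if the following hold.

- **(A1)** $\|jt\|\ge a/(jL^2)$ for $1\le j\le a^2$.
- **(A2)** For each $c_*\in\{\pm c\}$, the least $q=q(c_*)\ge1$ with $\|c_*+qt\|\le c+K$ satisfies $\|c_*+qt\|\le c-K$.

For $Q\ge1$, Dirichlet's theorem gives a reduced fraction $p/r$ with $r\le Q$ and $|rb-p|\le1/Q$. For $1\le j\le r$, the point $jt$ is within $a/Q$ of $jpa/r$. Therefore

$$t,2t,\dots,rt\ \text{ meet every closed arc of }\mathbb R/a\mathbb Z\text{ of length }a/r+2a/Q. \tag{3}$$

If (A1) holds and $Q\le a^2$, then $r\ge Q/L^2$, so this length is at most $3aL^2/Q$. Taking $Q=T$ shows that $q$ exists and $q\le T$. Since $\|qt\|\le3L$, (A1) also gives $q\ge a/(3L^3)$.

**Lemma 1.** The set of $b$ for which $ab$ is not admissible has measure $O((\log L)^2/L)$.

*Proof.* Condition (A1) fails on a set of measure at most $\sum_{j\le a^2}2/(jL^2)\lesssim1/L$.

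Suppose (A1) holds and (A2) fails for a given $c_*$. Then $qb \bmod 1$ lies in one of two fixed arcs of length $2K/a$. By a union bound, the case $q\le4a/L$ has measure at most $16K/L$.

Otherwise $Q<q\le2Q$ for one of the $O(\log L)$ values $Q=2^i\cdot4a/L\le T$. Take $p/r$ as above for this $Q$. We must have $r<4a/L$, since otherwise (3) gives $q\le Q$.

Fix $p/r$ and consider the interval $|b-p/r|\le1/(rQ)$. For $j\in(Q,2Q]$, the point $jb$ is within $2/r$ of $jp/r$. The two arcs have length at most $1/r$, so $jb$ can lie in them only for $j$ in $O(1)$ residue classes modulo $r$. This leaves $O(Q/r)$ values of $j$, each of which excludes measure $O(K/(aQ))$ from the interval.

There are at most $r+1$ choices of $p$. Summing over $p$ and over $r<4a/L$ gives $O(K/L)$ for each $Q$. ∎

From now until Section 7, $t$ is admissible. In particular $a/L^2\le t\le a-a/L^2$. Put

$$I=[F(c),F(-c)],\qquad \hat I=[t-a,t].$$

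By (2), $F(c)=t-a+c+O(1)$ and $F(-c)=t-c+O(1)$. Hence $[-10L,10L]\subset I$, and $\hat I$ contains the $1$-neighborhood of $I$. We also have $F(y)\ge y+1$ for $y\le-c$ and $F(y)\le y-1$ for $y\ge c$. It follows that $I$ and $\hat I$ are forward invariant and that every orbit enters $I$. Moreover,

$$y\in\hat I,\ \ \|y\|<a/L^2\quad\Longrightarrow\quad |y|=\|y\|. \tag{4}$$

Fix a constant $\kappa\ge1$ such that $|F'|\ge4$ for $|y|<c-\kappa$. Define the inner, edge and outer zones

$$U=\{|y|<c-\kappa\},\quad Z=\{c-\kappa\le|y|\le c+K/4\},\quad O=\{|y|>c+K/4\}.$$

Let $Z^+$ be the closed $1$-neighborhood of $Z$. Write

$$y_j=F^j(y),\qquad D_n(y)=|(F^n)'(y)|,\qquad \Sigma_n(y)=\sum_{j=0}^{n-1}\frac{D_j(y)}{d(y_j)},$$

with $\Sigma_n(y)=\infty$ if some $y_j$, $j<n$, is critical. Note that $\Sigma_{m+n}(y)=\Sigma_m(y)+D_m(y)\Sigma_n(y_m)$.

**Lemma 2.** If $y\in\hat I$ and $y_0,\dots,y_{n-1}\in O$, then

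$$n\le T,\qquad \|y_n-y-nt\|\le1,\qquad \tfrac12\le(F^n)'(y)\le1,\qquad \Sigma_n(y)\le L^6.$$

*Proof.* We prove the last three claims for $n\le T$ by induction. If $i<j<n$ and $|y_i-y_j|\le1$, the induction hypothesis gives $\|(j-i)t\|\le3$. By (A1), $j-i\ge a/(3L^2)$. So each unit interval contains $O(L^4)$ of the points $y_0,\dots,y_{n-1}$. Therefore

$$\sum_{j<n}h(y_j)\lesssim L^4e^{-K/4},\qquad \sum_{j<n}1/d(y_j)\lesssim L^5.$$

The three claims follow from (2) and $F'=1-h$.

By (3), some $j\le T$ has $\|y+jt\|\le3/2$. If $n>T$, then $|y_j|\le5/2$ by (4), which contradicts $y_j\in O$. ∎

**Lemma 3.** Let $y\in Z^+$, let $c_*$ be the nearest critical point, and let $q=q(c_*)$. Then $y_1,\dots,y_{q-1}\in O$ and $|y_q|\le c-K/2$. Consequently

$$|F'(y_q)|\gtrsim e^{K/2}=L^{50000},$$

and successive visits of an orbit to $Z$ are at least $a/L^4$ steps apart.

*Proof.* By (2), $\|y_1-c_*-t\|\le K/4+O(1)$. As long as $y_1,\dots,y_{j-1}\in O$, Lemma 2 gives $\|y_j-c_*-jt\|\le K/2$. For $j<q$ this yields $|y_j|>c+K/2$. For $j=q$, use (A2) and (4). ∎

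**Lemma 4 (distortion).** Let $n\ge1$, $\Sigma_n(y)<\infty$ and $S=\sum_{j=1}^n1/D_j(y)$. Suppose

$$|y'-y|+S|t'-t|\le\frac1{L^2\Sigma_n(y)}.$$

Then $|F_{t'}^j(y')-y_j|\le d(y_j)/2$ for $j<n$, and $(F_{t'}^j)'(y')/(F_t^j)'(y)\in[\frac12,2]$ for $j\le n$. In particular, the sum $\Sigma_n(y')$ for the map $F_{t'}$ is at most $4\Sigma_n(y)$. The parameter $t'$ need not be admissible.

*Proof.* The allowed pairs $(y',t')$ form a convex set. Suppose the derivative comparison holds on it for all indices up to some $j<n$. We have

$$\partial_tF_t^j(y)=(F_t^j)'(y)\sum_{i=1}^j\frac1{(F_t^i)'(y)}.$$

Integrating along a segment gives

$$|F_{t'}^j(y')-y_j|\le\frac{4D_j(y)}{L^2\Sigma_n(y)}\le\frac{4d(y_j)}{L^2}.$$

So $F'$ has the same sign at these two points. By (1), the values of $\log|F'|$ there differ by at most $CD_j(y)/(L\,d(y_j)\Sigma_n(y))$. The sum of these errors over all indices up to $j$ is at most $C/L$. This proves the comparison for $j+1$. ∎

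## 3. Recovery after a visit near a critical point

Put $\delta_k=2^{-k}L^{-100}$ for $k\ge0$. We will impose the following conditions on $t$.

- **(G$_k$)** For both critical values $v=F(\pm c)$ and all $n\ge0$: if $\Sigma_n(v)\le\delta_k^{-100}$, then $d(v_n)\ge\delta_k$.

For noncritical $y\in Z^+$, put $\eta=\eta(y)=\min(d(y),\delta_0)$. Call $\tau\ge1$ a **recovery time** of $y$ if

$$\Sigma_\tau(y)\le2/\eta,\qquad D_\tau(y)\ge2\eta^{-7/8},\qquad \tau\le a\eta^{-1/8},$$

and

$$d(y_j)\ge\eta^{1/8},\qquad D_j(y)\ge\eta^2\qquad(0<j<\tau).$$

As long as the required recovery times exist, we decompose an orbit in $\hat I$ as follows. Time $0$ is **free**. If $j$ is free and $y_j\notin Z$, then $j+1$ is free. If $j$ is free and $y_j\in Z$, a **recovery period** starts at $j$, and the next free time is $j+\tau$, where $\tau$ is the least recovery time of $y_j$.

A **block** is a maximal, possibly empty, run of free steps in $O$, followed by either one step in $U$ or one recovery period. Its parameter is $\delta_0$ in the first case, and the $\eta$ of the recovery period in the second.

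By Lemma 2, the derivative along a block is at least $2$ in absolute value. Along a block with parameter $\eta$, the ratio $\Sigma/D$ is at most $L^6+\eta^{-1/8}\le2\eta^{-1/8}$.

The orbit up to a free time $n$ consists of complete blocks followed by a possibly empty run in $O$. Let $\eta_1,\eta_2,\dots$ be the parameters of these blocks, listed backwards from $n$. The derivative from the end of block $i$ to time $n$ is at least $2^{i-2}$ in absolute value. Hence, at free times,

$$D_n(y)\ge\frac12,\qquad \frac{\Sigma_n(y)}{D_n(y)}\le2L^6+8\sum_{i\ge1}2^{-i}\eta_i^{-1/8}. \tag{5}$$

**Lemma 5.** Let $0<\delta\le\delta_0$, and suppose every point of $Z^+$ with $d\ge\delta$ has a recovery time. Let $y\in\hat I$ satisfy $d(y_j)\ge\delta$ for $j<n$. Then

$$\exp\big(n\delta^4/(2a)\big)\le1+\Sigma_n(y)\le\delta^{-4}D_n(y). \tag{6}$$

If also $d(y_n)<\delta$, then $D_n(y)\ge\frac12$ and $\Sigma_n(y)\le9\delta^{-1/8}D_n(y)$.

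*Proof.* At a free time $m\le n$, (5) gives $D_m\ge\frac12$ and $\Sigma_m\le9\delta^{-1/8}D_m$.

If $n$ is not free, it lies strictly inside a recovery period starting at a free time $m$. Then $d(y_n)\ge\delta^{1/8}$, $D_n\ge\delta^2D_m$, and

$$1+\Sigma_n\le(2+9\delta^{-1/8}+2/\delta)D_m\le\delta^{-2}D_m.$$

This proves the last assertion and the upper bound in (6).

Since $d\le a$ on $\hat I$, that upper bound at time $j$ gives $1+\Sigma_{j+1}\ge(1+\Sigma_j)(1+\delta^4/a)$. The lower bound follows. ∎

**Lemma 6.** If (G$_i$) holds for all $i<k$, then every $y\in Z^+$ with $d(y)\ge\delta_k$ has a recovery time.

*Proof.* We use induction on $k$.

*Case 1: $\eta\ge\delta_0^{50}=L^{-5000}$.* This case covers $k=0$. Take $\tau=q+1\le T+1$. By (1) and Lemmas 2 and 3, for $1\le j\le q$ we have $\eta\lesssim D_j(y)\lesssim1$ and $d(y_j)\ge K/4$. Moreover,

$$D_\tau(y)\gtrsim\eta L^{50000},\qquad \Sigma_\tau(y)\le1/\eta+O(L^6).$$

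So $\tau$ is a recovery time.

*Case 2: $\eta=d(y)<\delta_0^{50}$.* Choose $\theta=\delta_i$ with $\theta\le\eta^{1/50}<2\theta$. Since $\theta>\eta\ge\delta_k$, we have $i<k$. By induction, Lemma 5 applies with $\delta=\theta$.

Let $v$ be the image of the critical point nearest to $y$. As $\eta^{-2}\le\theta^{-100}$, condition (G$_i$) gives $d(v_j)\ge\theta$ whenever $\Sigma_j(v)\le\eta^{-2}L^{-3}$. By (6), there is a largest such $j$. Call it $m$. We have $m\geq1$ because $\Sigma_1(v)\le1$, and (6) gives

$$m\le2a\theta^{-4}\log(1+\eta^{-2}),\qquad D_j(v)\ge\theta^4\quad(j\le m).$$

By maximality of $m$,

$$\eta^{-2}L^{-3}<\Sigma_m(v)+\frac{D_m(v)}{d(v_m)}\le2\theta^{-4}D_m(v).$$

Take $\tau=m+1$. Since $|y_1-v|\lesssim\eta^2$, Lemma 4 applies to $v$ and $y_1$ for $m$ steps. Together with $|F'(y)|\asymp\eta$, it gives

$$\Sigma_\tau(y)\le\frac1\eta+C\eta\,\Sigma_m(v)\le\frac2\eta,\qquad D_\tau(y)\gtrsim\frac{\theta^4}{L^3\eta}.$$

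It also gives $d(y_j)\ge\theta/2$ and $D_j(y)\gtrsim\eta\theta^4$ for $0<j<\tau$. Since $\theta^4\asymp\eta^{0.08}$ and $\eta<L^{-5000}$, all the required inequalities follow. ∎

## 4. Parameter exclusion

Fix a critical point, with critical value $v$ and associated integer $q$. Lemmas 2 and 3 give

$$\tfrac12\le(F^j)'(v)\le1\quad(0\le j<q),\qquad D_q(v)\gtrsim L^{50000}. \tag{7}$$

**Lemma 7.** Suppose (G$_i$) holds for $i<k$, that $\Sigma_n(v)\le\delta_k^{-100}$, and that $d(v_j)\ge\delta_k$ for $j<n$. Then

$$\sum_{j=q}^n\frac1{D_j(v)}\le aL^{-10}.$$

*Proof.* Assign to $j\in[q,n]$ the least $i\le k$ with $\Sigma_j(v)\le\delta_i^{-100}$. Then $d(v_l)\ge\delta_i$ for $l<j$. This follows from (G$_i$) if $i<k$, and from the hypothesis if $i=k$. By (6), $j\le a\delta_i^{-5}$.

If $i\ge1$, minimality of $i$ and (6) give $D_j(v)\ge\delta_i^4\Sigma_j(v)\gtrsim\delta_i^{-96}$. If $i=0$, applying (6) to $v_q$ gives $D_j(v)\ge\delta_0^4D_q(v)\ge\delta_0^{-96}$. The sum is therefore $O(a\sum_i\delta_i^{91})$. ∎

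Call $t$ **good** if it is admissible and satisfies every (G$_k$).

**Lemma 8.** The admissible parameters $t$ that are not good have measure $O(aL^{-66})$.

*Proof.* Let $E_k$ be the set of admissible $t$ such that (G$_i$) holds for $i<k$ and (G$_k$) fails for the chosen critical point. Write $\delta=\delta_k$.

For $t\in E_k$, let $n=n(t)$ be the first time with $d(v_n)<\delta$. Then $n\ge q$ and $\Sigma_n(v)\le\delta^{-100}$. We claim that

$$D_n(v)\ge\delta^{-100+1/4},\qquad\text{and hence}\qquad \Sigma_{n+1}(v)>4\delta^{-100}. \tag{8}$$

If $k\ge1$, then (G$_{k-1}$) forces $\Sigma_n(v)>(2\delta)^{-100}$, and the last assertion of Lemma 5 gives (8). If $k=0$, the same assertion applied to $v_q$ gives $D_n(v)\ge D_q(v)/2$, and (7) gives (8).

Put $\rho=\delta^{100}/(aL^5)$ and let $|t'-t|\le\rho$. The corresponding critical value of $F_{t'}$ is $v'=v+t'-t$. By (7) and Lemma 7, $\sum_{j=0}^n1/D_j(v)\le3aL^2$. So Lemma 4 applies to $(v',t')$, with two consequences.

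First, the sum $\Sigma_n(v')$ for $F_{t'}$ is at most $4\delta^{-100}$. If $t'\in E_k$, then (8) for $t'$ shows that $n(t')\ge n(t)$. By symmetry, $n(t')=n(t)$.

Second, consider

$$\frac{d}{dt'}F_{t'}^n(v')=(F_{t'}^n)'(v')\sum_{j=0}^n\frac1{(F_{t'}^j)'(v')}.$$

The sum is at least $q/2-2aL^{-10}\ge2a/L^4$. So this derivative has constant sign on $[t-\rho,t+\rho]$, and its absolute value is at least $aL^{-4}\delta^{-100+1/4}$.

The set $\{d<\delta\}$ has length $4\delta$. The two consequences together give

$$\big|E_k\cap[t-\rho,t+\rho]\big|\le4L^9\delta^{3/4}\rho\qquad(t\in E_k).$$

Covering $(0,a)$ by intervals of length $\rho$, we get $|E_k|\le8aL^9\delta_k^{3/4}$. Now sum over $k$ and over the two critical points. ∎

In Sections 5 and 6, $t$ is good. Then no critical value ever maps to a critical point: at the first such time $n$ we would have $\Sigma_n(v)<\infty$, contradicting (G$_k$) for large $k$. So Lemma 7 applies to every $n$, with $k$ large. Together with (7), it gives

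$$\sum_{j\ge0}\frac1{D_j(v)}<\infty,\qquad \sum_{j\ge0}\frac1{(F^j)'(v)}>0. \tag{9}$$

Every periodic orbit of $F$ lies in $I$ and avoids the critical points. By (6), it is hyperbolic repelling.

## 5. Exactness and the invariant measure

**Lemma 9.** Every nondegenerate interval $J\subset I$ has an iterate equal to $I$.

*Proof.* We first show that some iterate has length at least $L^6$. Shrink $J$ so that $\ell=|J|\le\delta_0$.

Some iterate of $J$ meets $Z$. Otherwise every $F^n|_J$ would be injective, and (6) would give $|F^n(J)|\to\infty$. The first time $n$ at which $F^n(J)$ meets $Z$ is free for all points of $J$, so $|F^n(J)|\ge\ell/2$ by (5). Hence $F^n(J)$ contains an interval $J'\subset Z^+$ of length $\ell/8$ on which $d\ge\ell/8$.

Let $y$ be the midpoint of $J'$, and let $\tau$ be a recovery time of $y$. Since $\eta(y)\ge\ell/8$, Lemma 4 applies on the interval of radius $\ell/(16L^2)$ about $y$. Its image under $F^\tau$ has length at least $\delta_0^{-7/8}\ell/(8L^2)\ge2\ell$.

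Repeating this doubling, we may assume $\ell=\delta_0$. Then (1) and Lemmas 2 and 3 give $|F^{q+1}(J')|\gtrsim\delta_0^2L^{50000}$, which exceeds $L^6$.

Now suppose $|J|\ge L^6$, and put $Q=a/(10L^3)$. The arc length in (3) is at most $30L^5$. So there are $z$ and $1\le j\le Q$ with $[z-3L,z+3L]\subset J$ and $z+jt\in a\mathbb Z$. By (A1), $\|z+it\|\ge10L$ for $0\le i<j$.

By Lemma 2 and induction, every $w\in[z-3L,z+3L]$ stays in $O$ before time $j$. By Lemma 2 and (4), $|w_j-(w-z)|\le1$. Thus $F^j(J)\supset[-c,c]$, and $F^{j+1}(J)=I$. ∎

**Proof of Theorem 1, parts 1 and 2.** The fixed points $0$ and $1$ of $f_{a,b}$ have multipliers $e^{ab}$ and $e^{a(1-b)}$, so they are repelling too. The conjugacy does not depend on $b$. Hence (9) gives the hypotheses of Theorem B at every good parameter. By the Lebesgue density theorem, almost every good parameter is Collet–Eckmann.

Define $\Omega_a$ to be the set of $b$ such that $ab$ is good and $f_{a,b}$ is Collet–Eckmann. These conditions are Borel in $(a,b)$. Lemmas 1 and 8 give the measure bound, and Lemma 9 completes part 1.

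By (9), Lemma 9 and Theorem A, the map $F|_I$ has a unique acip $\nu$, which is mixing. Let $\mu$ be its image in the coordinate $x$. It is the only acip of $f$, because every interior orbit enters $I$.

The set on which the Birkhoff averages of a given $\nu$-integrable function converge to its integral is invariant and has positive Lebesgue measure. Lebesgue measure is ergodic, so this set has full measure in $I$. Preimages of null sets are null, so it has full measure in $\mathbb R$. This gives equidistribution.

Since $\nu\times\nu$ is ergodic, $(\nu\times\nu)$-almost every pair has a dense orbit in $(\operatorname{supp}\nu)^2$, and is therefore a Li–Yorke pair. Let $P$ be the set where the density of $\nu$ is positive. Lebesgue almost every orbit visits $P$ with frequency one, so Lebesgue almost every pair enters $P\times P$. The pairs in $P\times P$ that are not Li–Yorke form a Lebesgue null set, and so do their preimages. This proves part 2. ∎

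## 6. Lyapunov exponent and social cost

The induction in the next proof is in the spirit of [14].

**Lemma 10.** For $0<\delta\le\delta_0$ we have $\nu\{d<\delta\}\le\delta^{1/4}/a$.

*Proof.* Ignore the countably many points that hit a critical point. Put

$$V_n(\delta)=\sum_{j<n}\big|\{y\in I:\ j\text{ is free and }d(y_j)<\delta\}\big|,\qquad W_n=a+nL^4.$$

By Lemma 3, $\sum_{j<n}|\{y\in\hat I:y_j\in Z\}|\le W_n$. We prove by induction on $n$, starting from $V_0=0$, that

$$V_n(\delta)\le\delta^{1/2}W_n\qquad\text{for all }\delta\le\delta_0.$$

Call a pair $(y,j)$ counted by $V_n(\delta)$ *clean* if the blocks before time $j$ satisfy $\eta_i\ge2^{-i}\delta^2$ for all $i$.

If the pair is not clean, then for some $i$ the recovery period of the $i$-th preceding block starts at a free time $j'<j$ with $d(y_{j'})<2^{-i}\delta^2$. Given $y$ and $i$, the time $j'$ determines $j$. So these pairs contribute at most

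$$\sum_{i\ge1}V_{n-1}(2^{-i}\delta^2)\le3\delta W_n.$$

If the pair is clean, (5) gives $D_j(y)\ge\frac12$ and $\Sigma_j(y)\lesssim\delta^{-1/4}D_j(y)$. Let $A$ be the open interval of radius $\delta^{1/3}$ about the critical point near $y_j$. For $j\ge1$, Lemma 4 applies on the interval of radius $4\delta^{1/3}/D_j(y)<1$ about $y$. So $y$ lies in a subinterval of $\hat I$ that $F^j$ maps diffeomorphically onto $A$, with derivative ratios at most $4$. For $j=0$ this is trivial.

For fixed $j$ these subintervals are disjoint or equal, because they are components of $F^{-j}\{d<\delta^{1/3}\}$. In each of them, the points with $d(y_j)<\delta$ make up a fraction at most $4\delta^{2/3}$. Since $A\subset Z$, clean pairs contribute at most $4\delta^{2/3}W_n$. This completes the induction.

Every visit to $\{d<\delta\}$ starts, or lies inside, a recovery period with $\eta<\delta$. By Lemma 3, such a period contains at most $2L^4\eta^{-1/8}$ visits to $Z$. Hence

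$$\sum_{j<n}|\{y\in I:d(y_j)<\delta\}|\lesssim L^4\sum_{i\ge0}(2^{-i}\delta)^{-1/8}V_n(2^{-i}\delta)\lesssim L^4\delta^{3/8}W_n.$$

Divide by $n|I|$ and let $n\to\infty$. Since $|I|\ge a/2$, dominated convergence gives $\nu\{d<\delta\}\lesssim L^8\delta^{3/8}/a$. The lemma follows because $\delta^{1/8}\le L^{-12}$. ∎

By (1), Lemma 10 and summation over the scales $\delta_k$,

$$\int_{\{d<\delta_0\}}\big|\log|F'|\big|\,d\nu\le\frac{L^{-20}}a. \tag{10}$$

In particular $\log|F'|$ is $\nu$-integrable. So almost every orbit has Lyapunov exponent $\lambda=\int\log|F'|\,d\nu$, in either coordinate.

**Lemma 11.** We have $\nu(U\cup Z)\lesssim L^5/a$.

*Proof.* Lemma 3 gives $\nu(Z)\le L^4/a$.

Every $z\in I$ has exactly one preimage $\zeta(z)$ in $[-c,c]$. It has at most one in $I\setminus[-c,c]$. Indeed, the images of the two outer branches lie in $[F^2(c),F(-c)]$ and $[F(c),F^2(-c)]$, and $F^2(c)-F^2(-c)=2c+O(1)>0$ by (2). Define

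$$u(z)=\min\Big(\frac12,\frac2{|F'(\zeta(z))|}\Big),\qquad \pi(y)=\begin{cases}u(F(y)),&|y|\le c,\\ 1-u(F(y)),&|y|>c.\end{cases}$$

The sum of $\pi$ over the preimages in $I$ of any point is at most $1$. By change of variables,

$$\int_I\prod_{j<n}\pi(y_j)|F'(y_j)|\,dy\le|I|\qquad\text{for all }n.$$

It follows that

$$\int\log(\pi|F'|)\,d\nu\le0, \tag{11}$$

since otherwise the products would tend to infinity almost everywhere, contrary to Fatou's lemma. We estimate this integral on each zone.

On $U$ we have $\pi|F'|=2$.

On $Z$ we have $\pi\gtrsim1$. By (1) and (10), the integral over $Z$ is at least $-C\nu(Z)\log L-L^{-20}/a\ge-L^5/a$.

For $y\in O\cap I$, put $\zeta=\zeta(F(y))$. By (2), $\|y-\zeta\|\lesssim h(y)+h(\zeta)$, so $\|y\|\lesssim L+|F'(\zeta)|$. Hence $u(F(y))\lesssim L/\|y\|$. Also $h(y)\lesssim L/\|y\|$ by (1). Therefore

$$\log(\pi|F'|)(y)\ge-2u(F(y))-2h(y)\ge-CL/\|y\|.$$

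On $O\cap I$ we have $\|y\|>c$ by (4). Let $r\ge c$, and suppose $y\in O\cap I$ and $\|y\|\le r$. By (A1), Lemma 2 and induction, $\|y_j\|\ge3r-1$ and $y_j\in O$ for $1\le j\le a/(4rL^2)$. This bounds return times from below, so

$$\nu\{y\in O:\|y\|\le r\}\le4rL^2/a.$$

Summing over $O(L)$ dyadic values of $r$ gives $\int_OL/\|y\|\,d\nu\lesssim L^4/a$.

Substituting the three estimates into (11) gives $\nu(U)\log2\lesssim L^5/a$. ∎

**Proof of Theorem 1, parts 3 and 4.** We have $|F'|\lesssim a$ everywhere and $|F'|<1$ on $O$. So Lemma 11 gives $\lambda\le L^7/a$.

For the lower bound, let $\phi=\log|F'|$ on $\{d\ge\delta_0\}$ and $\phi=0$ elsewhere. Cut an orbit into pieces, each a run in $O$ followed by either one step in $U$ or the $q+1$ steps of Lemma 3. Each piece has length at most $2T+1$, and the sum of $\phi$ along it is at least $\log2$. With (10), this gives

$$\lambda\ge\frac{\log2}{2T+1}-\frac{L^{-20}}a\ge\frac1{aL^3}.$$

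On $O$ we have $x(1-x)\asymp h/a\le1/a$. So Lemma 11 gives $\int x(1-x)\,d\mu\le L^6/a$.

Finally let $g(x)=x$. Orbits of $F$ are bounded and $y_{j+1}-y_j=a(b-x_j)$, so every interior orbit has mean $b$, as shown in [1, 2]. Therefore

$$\frac1n\sum_{j<n}\mathrm{SC}(x_j)=2-\frac{\frac1n\sum_{j<n}x_j(1-x_j)}{b(1-b)}+o(1).$$

By (A1), $b(1-b)\ge1/(2L^2)$. Part 4 follows. ∎

## 7. Attracting cycles

In this section $t$ need not be admissible. The following lemma is a uniform version of the argument in [5].

**Lemma 12.** There is $\varepsilon>0$, depending only on $g$, with the following property for large $a$. If $p/r\in(0,1)$ is reduced, $r\le a/(10L)$ and $|rb-p|\le\varepsilon/a$, then $F$ has an attracting periodic orbit.

*Proof.* Put $s=a/r\ge10L$. Fix a constant $\beta\ge2$ such that $|\psi|\le\frac14$ for $|y|\ge c+\beta-1$. Let $J=[c+\beta,\ s-c-\beta]$, and assume $\varepsilon\le\frac14$.

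Define $k_0=0$ and $k_{j+1}=k_j+p-r\mathbf 1_{k_j\ge0}$. Then $k_0,\dots,k_{r-1}$ lists $\{p-r,\dots,p-1\}$, and $k_r=0$.

For $y\in J$ put $w_j=y_j-k_js$. As long as $|w_j-y|\le1$, we have $|y_j|\ge c+\beta-1$, and $y_j>0$ exactly when $k_j\ge0$. By (2),

$$w_{j+1}=w_j+(t-ps)+\psi(y_j).$$

Over $r$ steps, the terms $t-ps$ contribute at most $\varepsilon$ in absolute value. The two terms $\psi(y_j)$ with $k_j\in\{0,-1\}$ contribute at most $\frac14$ each. The other terms have $|y_j|\ge s$ and contribute $O(a^{-8})$ in total. By induction, $|w_j-y|\le1$ for all $j\le r$.

Consequently $0<(F^r)'<1$ on $J$, and

$$\big|F^r(y)-y-\psi(y)-\psi(w-s)\big|\le\varepsilon+O(a^{-8})$$

for some $w$ with $|w-y|\le1$.

At the left endpoint of $J$, $\psi(y)\gtrsim e^{-\beta}$ and $\psi(w-s)=o(1)$. At the right endpoint, $-\psi(w-s)\gtrsim e^{-\beta}$ and $\psi(y)=o(1)$. So for small $\varepsilon$, the map $F^r$ is a contraction of $J$ into its interior. ∎

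**Proof of Theorem 2.** Distinct fractions with denominators $r$ and $r'$ differ by at least $1/(rr')$. Hence the intervals $|b-p/r|\le\varepsilon/(ar)$ in Lemma 12 are disjoint. With $\varphi$ denoting Euler's function, their total length is

$$\frac{2\varepsilon}a\sum_{2\le r\le a/(10L)}\frac{\varphi(r)}r\gtrsim\frac1L.\qquad∎$$

**Proof of Corollary 3.** By Theorem 1 and Fubini's theorem,

$$\int_0^1\!\!\int_{a_0}^\infty\frac{\mathbf 1_{\{b\notin\Omega_a\}}}{a(\log\log a)^4}\,da\,db\lesssim\int_{\log a_0}^\infty\frac{dL}{L(\log L)^2}<\infty.$$

So the inner integral is finite for almost every $b$, which gives the first claim.

By Khinchin's theorem, for almost every $b$ there are infinitely many reduced fractions $p/r$ with $|rb-p|\le1/(r\log r\log\log r)$. For each such large $r$, Lemma 12 applies to all

$$a\in[\,20r\log r,\ \varepsilon r\log r\log\log r\,].$$

The ratio of these endpoints tends to infinity, which gives the second claim. ∎

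## References

1. T. Chotibut, F. Falniowski, M. Misiurewicz, G. Piliouras, *The route to chaos in routing games: When is Price of Anarchy too optimistic?*, NeurIPS 2020; arXiv:1906.02486.
2. T. Chotibut, F. Falniowski, M. Misiurewicz, G. Piliouras, *Family of chaotic maps from game theory*, Dynamical Systems 36 (2021).
3. J. Bielawski, T. Chotibut, F. Falniowski, G. Kosiorowski, M. Misiurewicz, G. Piliouras, *Follow-the-Regularized-Leader routes to chaos in routing games*, ICML 2021; arXiv:2102.07974.
4. J. Bielawski, T. Chotibut, F. Falniowski, M. Misiurewicz, G. Piliouras, *Heterogeneity, reinforcement learning, and chaos in population games*, PNAS (2025).
5. J. Bielawski, T. Chotibut, F. Falniowski, M. Misiurewicz, G. Piliouras, *Interval maps mimicking circle rotations*, arXiv:2411.01495.
6. J. Bielawski, T. Chotibut, F. Falniowski, M. Misiurewicz, G. Piliouras, *Natural invariant measures for chaotic game dynamics: Finding order in chaos*, arXiv:2607.21805.
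7. G. Piliouras et al., *Paradoxes of game theoretic equilibria and Price of Anarchy*, arXiv:2607.11752.
8. M. Jakobson, *Absolutely continuous invariant measures for one-parameter families of one-dimensional maps*, Comm. Math. Phys. 81 (1981).
9. M. Benedicks, L. Carleson, *On iterations of $1-ax^2$ on $(-1,1)$*, Ann. of Math. 122 (1985).
10. M. Tsujii, *Positive Lyapunov exponents in families of one dimensional dynamical systems*, Invent. Math. 111 (1993).
11. B. Gao, W. Shen, *Summability implies Collet–Eckmann almost surely*, Ergodic Theory Dynam. Systems 34 (2014); arXiv:1111.3720.
12. H. Takahasi, *Asymptotic likelihood of chaos for smooth families of circle maps*, preprint (2008).
13. J. Rivera-Letelier, W. Shen, *Statistical properties of one-dimensional maps under weak hyperbolicity assumptions*, Ann. Sci. Éc. Norm. Supér. 47 (2014); arXiv:1004.0230.
14. H. Bruin, J. Rivera-Letelier, W. Shen, S. van Strien, *Large derivatives, backward contraction and invariant densities for interval maps*, Invent. Math. 172 (2008).
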